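\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}

\def\Title#1{\begin{center} {\Large {\bf #1} } \end{center}}

\begin{document}

\Title{How Deep Can the Gap Be on IceCube? Optimal bounds from the muon anomalous magnetic moment and regeneration}

\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

The first three years of IceCube data contained no cosmic neutrino events between 400~TeV and 1~PeV~\cite{IceCube}. Araki et al.~\cite{Araki} proposed that an $L_\mu-L_\tau$ gauge boson $Z'$ absorbs these neutrinos on the cosmic neutrino background (C$\nu$B) and also shifts the muon anomalous magnetic moment $a_\mu$. They linked the two effects through an order-of-magnitude estimate of the mean free path. They then reproduced the gap at one reference point, with coupling $5\cdot10^{-4}$, mass 2.75~MeV and a source at redshift $z=0.2$.

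Since then, the muon anomaly has become an upper limit, $\Delta a_\mu=38(63)\cdot10^{-11}$~\cite{WP25}, and cosmology has pushed the $Z'$ mass up~\cite{Escudero,WangZhang}. A mild deficit near 500~TeV remains in the data and is still fitted with resonant absorption~\cite{Ge}. In this study, we determine how deep a gap the interaction can make. We derive two inequalities, both with the best possible constants.

The first bounds the optical depth in any energy band by $\Delta a_\mu$. It holds for any neutrino masses, any isotropic relic momentum distribution, and any number of gauge bosons with any decay modes. The second includes the regeneration of neutrinos to all orders. It shows that a resonance of intrinsic width $\delta$ in $\ln E$ removes less than $\delta+0.55$ e-folds of energy flux, however large the coupling and the source redshift are. With present limits, the two results exclude a deep gap for the sources of Ref.~\cite{Araki} and for sources that follow star formation.

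\section{IceCube Gap}

Earlier work on this absorption can be sorted into three groups.
\begin{enumerate}
\item Relics at rest: The optical depth of a narrow line in an expanding Universe is classical~\cite{Weiler}. The closest analytic work to ours is Ref.~\cite{CHK}, which solves the transport equation with regeneration and notes that it conserves energy. That solution is restricted to cold relics.

\item Numerical cascades: Regeneration was computed in Refs.~\cite{NgBeacom,Esteban}, and for the $L_\mu-L_\tau$ model in Refs.~\cite{LmuLtau,Hooper}. Ref.~\cite{Hooper} found that a sub-PeV dip is best reproduced with sources at high redshift.

\item Broadened resonances: Thermal motion widens the line~\cite{Thermal}, and this is how Ref.~\cite{Araki} obtained a wide gap. A relativistic relic~\cite{WXZ,Ge} and a Kaluza--Klein tower of $Z'$ bosons~\cite{Tower} have recently been studied as ways to extend the absorption.
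\end{enumerate}
These studies compute spectra for chosen parameters and source distributions. We look instead for bounds that cover all choices at once. To our knowledge, Eqs.~(\ref{band}) and (\ref{deficit}) below, the extension of the ceiling (\ref{ceiling}) to moving relics, and the width (\ref{width}) are new.

\section{Model and muon anomalous magnetic moment}

We allow any number of bosons $Z'_A$, with masses $M_1\le M_2\le\dots$, coupled to the $L_\mu-L_\tau$ current~\cite{FootHe}:
\begin{align}
\mathcal L=\sum_A g_A Z'_{A\rho}\left[\overline{L_\mu}\gamma^\rho L_\mu+\overline{\mu_R}\gamma^\rho\mu_R-(\mu\to\tau)\right].
\end{align}
In the neutrino mass basis the couplings are $g_AQ_{ij}$, where $Q=U^\dagger\,{\rm diag}(0,1,-1)\,U$ and $U$ is the mixing matrix. Unitarity gives
\begin{align}
q_i\equiv\sum_j|Q_{ij}|^2=1-|U_{ei}|^2,\qquad \sum_i q_i=2 .
\end{align}
The one-loop contribution to $a_\mu$ is (see e.g.~\cite{Escudero})
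\begin{align}
\Delta a_\mu=\sum_A\frac{g_A^2}{8\pi^2}F(M_A),\qquad
F(M)=\int_0^1\frac{2x^2(1-x)\,dx}{x^2+(1-x)M^2/m_\mu^2}.
\end{align}
We assume that no other new physics cancels it.

The absorption will depend on the strength
\begin{align}
\tau_*=\frac{2\pi n_0}{H_0}\sum_A\frac{g_A^2}{M_A^2},
\end{align}
where $n_0=56~{\rm cm}^{-3}$ is the present relic density per spin state. The integrand of $M^2F(M)$ increases with $M$, so $1/M_A^2\le F(M_A)/[M_1^2F(M_1)]$. Therefore
\begin{align}
\tau_*\le\frac{16\pi^3n_0}{H_0}\,\frac{\Delta a_\mu}{M_1^2F(M_1)},
\label{taustar}
\end{align}
with equality for a single boson.

For numerical values we use flat $\Lambda$CDM with $\Omega_m=0.315$ and $H_0=67.4$~km/s/Mpc, so that $n_0/H_0=2.99\cdot10^8~{\rm MeV}^2$. We adopt
\begin{align}
\Delta a_\mu\le1.64\cdot10^{-9},\qquad M_1\ge15~{\rm MeV}.
\label{inputs}
\end{align}
The first is the $2\sigma$ limit from Ref.~\cite{WP25}. The second is the $N_{\rm eff}$ limit quoted for one boson in Ref.~\cite{WangZhang}, which we also take as an input for a tower. Since $F(15~{\rm MeV})=0.706$, we obtain $\tau_*\le1.54$. The reference point of Ref.~\cite{Araki} has $\tau_*=62$.

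\section{Mean free path and optical depth}

We take Majorana neutrinos, with a homogeneous, isotropic and freely streaming C$\nu$B. Summed over the two relic spin states and the $Z'$ polarisations, the squared amplitude for $\nu_i\nu_j\to Z'_A$ is $2g_A^2|Q_{ij}|^2s$. Hence
\begin{align}
\sigma_{ij}(s)=2\pi|Q_{ij}|^2\sum_A g_A^2\,\delta(s-M_A^2).
\end{align}
This is the narrow-width limit of the cross section in Ref.~\cite{Araki}, and it does not depend on how $Z'$ decays. We drop non-resonant terms, which are of relative order $g_A^2$.

Consider a relic with momentum $p$, energy $\varepsilon$ and velocity $\beta$. Let $c$ be the cosine of its angle to the cosmic neutrino. For a cosmic neutrino that would be observed with energy $E=e^u$, at the time $r=\ln(1+z)$ we have
\begin{align}
s=2e^{u+r}(\varepsilon-pc).
\end{align}
Put $h=H/H_0$ and $\xi=(1+z)^3/h$, which increases with $z$. The inverse mean free path $\Gamma_i$ is then given by
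\begin{align}
\frac{\Gamma_i}{H}=q_i\tau_*\,\xi(r)\,\varphi_i(u,r),\qquad
\varphi_i=\sum_{j,A}\pi_{ijA}\left\langle(1-\beta c)\,\delta\!\left(\ln\frac{s}{M_A^2}\right)\right\rangle_j .
\label{rate}
\end{align}
The brackets average over the momenta of relic $j$. The weights $\pi_{ijA}\propto|Q_{ij}|^2g_A^2/M_A^2$ sum to one over $j$ and $A$. For a source at $r_s=\ln(1+z_s)$, the optical depth is $\tau_i(E)=\int_0^{r_s}dr\,\Gamma_i/H$.

\medskip\noindent{\bf Bound I.} {\it For any relic masses and momentum distributions, and any band $B$ of width $\Delta$ in $\ln E$,}
\begin{align}
\int_B\tau_i\,d\ln E&\le q_i\tau_*\,\frac{2}{3\Omega_m}\left[h(z_s)-h(z_\Delta)\right],\label{band}\\
\tau_i(E)&\le q_i\tau_*\,\xi(z_s),\label{ceiling}
\end{align}
{\it where $1+z_\Delta=\max\{1,(1+z_s)e^{-\Delta}\}$. When $B$ covers all energies, Eq.~(\ref{band}) is an equality. Neither bound can be improved.}
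\medskip

To prove this, we integrate $\varphi_i$ over each of its arguments. At fixed $r$ we have $du=d\ln s$, and isotropy gives
\begin{align}
\int\varphi_i\,du=\langle1-\beta c\rangle=1 .
\label{norm1}
\end{align}
At fixed $u$ we follow one relic momentum mode, for which $p\propto e^r$ and $c$ is constant. Then
\begin{align}
\frac{d\ln s}{dr}=1+\frac{\beta(\beta-c)}{1-\beta c}
=(1-\beta c)+\frac{\beta^2(1-c^2)}{1-\beta c}\ \ge\ 1-\beta c .
\label{key}
\end{align}
Thus each mode passes through each resonance at most once. The Jacobian of that passage is never smaller than the flux factor $1-\beta c$ in Eq.~(\ref{rate}). It follows that
\begin{align}
\int\varphi_i\,dr\le1 ,
\label{norm2}
\end{align}
which gives Eq.~(\ref{ceiling}) because $\xi$ is increasing.

Next, let $m(r)=\int_B\varphi_i\,du$. Eq.~(\ref{norm1}) gives $0\le m\le1$, and Eq.~(\ref{norm2}) gives $\int m\,dr\le\Delta$. Under these two constraints, $\int_0^{r_s}\xi m\,dr$ is largest when $m=1$ between $\max\{0,r_s-\Delta\}$ and $r_s$. Using $\int\xi\,dr=2h/(3\Omega_m)$, we obtain Eq.~(\ref{band}).

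If $B$ covers all energies, then $m=1$ at all times and equality holds. For one boson and cold relics of a common mass $m_\nu$, we have $\varphi_i=\delta(u+r-\ln[M_1^2/2m_\nu])$. A band starting at $E=M_1^2/[2m_\nu(1+z_s)]$ then saturates Eq.~(\ref{band}), and its lower edge saturates Eq.~(\ref{ceiling}). The same example saturates Eq.~(\ref{taustar}). This completes the proof.

Thermal motion therefore leaves the area under the optical depth unchanged and never lifts it above the cold ceiling. At fixed $\Delta a_\mu$ and $M_1$, adding bosons can only reduce the area.

We now turn to the ratio $R=\Phi/\Phi_0$ of the all-flavour flux to the unabsorbed one, taking equal fractions of the three mass states at the source. Regeneration only adds neutrinos, so convexity gives
\begin{align}
R\ge\frac13\sum_ie^{-\tau_i}\ge\exp\Big(-\frac13\sum_i\tau_i\Big).
\end{align}
The geometric mean $\bar R$ of $R$ over the band thus obeys
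\begin{align}
-\Delta\,\ln\bar R\ \le\ \frac{64\pi^3n_0}{9\,\Omega_mH_0}\,
\frac{\Delta a_\mu}{M_1^2F(M_1)}\left[h(z_s)-h(z_\Delta)\right].
\label{main}
\end{align}
This inequality replaces the order-of-magnitude link of Ref.~\cite{Araki} between the gap and the magnetic moment.

The IceCube gap has $\Delta=\ln2.5=0.916$. For any band of this width, Eq.~(\ref{inputs}) gives
\begin{align}
\bar R\ge0.77,\ 0.46,\ 0.15\qquad\text{for}\qquad z_s=0.2,\ 0.5,\ 1 .
\end{align}
Conversely, $\bar R\le0.1$ at $z_s=0.2$ needs $\tau_*\ge13.7$. With $M_1\ge15$~MeV this means $\Delta a_\mu>1.4\cdot10^{-8}$, more than $20\sigma$ above the measurement. With $\Delta a_\mu$ at its limit it means $M_1<4.5$~MeV, where we used $F(4.5~{\rm MeV})=0.888$.

The bound also limits the softening of the spectrum by a tower, considered in Ref.~\cite{Tower}. A suppression $R=(E/E_0)^{-\zeta}$ over the two decades above $E_0$ has $-\Delta\ln\bar R=10.6\,\zeta$. For $z_s\le1$ the right-hand side of Eq.~(\ref{main}) is at most 1.72, so $\zeta<0.17$.

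\section{Regeneration and cosmic neutrino flux}

Bound I weakens for distant sources, and there regeneration sets the limit. From now on, we assume that $Z'$ decays to active neutrinos.

The $Z'$ carries the energy and helicity of the cosmic neutrino and decays promptly. In its rest frame the decay follows the $(1+\cos\theta_*)^2$ law. The daughter with the helicity of the primary therefore has an energy fraction $y=(1+\cos\theta_*)/2$ with density $3y^2$, and the other daughter has density $3(1-y)^2$. Each daughter is in mass state $i$ with probability $q_i/2$.

Let $\rho_i(u)$ be the redshift-corrected energy per unit $u$, summed over helicities, so that $\sum_i\rho_i=E^2\Phi$ today. After emission it obeys
\begin{align}
\partial_t\rho_i(u)&=-\Gamma_i\rho_i(u)+\frac{q_i}{2}\int_0^\infty dv\,\kappa(v)\sum_l(\Gamma_l\rho_l)(u+v),\label{transport}\\
\kappa(v)&=3y^2\left[y^2+(1-y)^2\right],\qquad y=e^{-v}.
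\end{align}
Since $\int\kappa\,dv=1$, Eq.~(\ref{transport}) is the master equation of a random walk. A unit of energy scatters at the rate $\Gamma_i$ and then moves down in $u$ by an independent step $V$ with
\begin{align}
P(V>v)=\tfrac32e^{-2v}-2e^{-3v}+\tfrac32e^{-4v}.
\label{step}
\end{align}
Following a unit of energy in this way is the tagged-fragment method of fragmentation theory~\cite{Bertoin}.

We call a part of $\Gamma_i$ a {\it window of width $\delta$} if, at all times, it vanishes outside a fixed interval of length $\delta$ in the logarithm of the physical energy $(1+z)E$. A cold line is the limit $\delta\to0$. Let $S(\delta)$ be the first partial sum $V_1+\dots+V_n$ that exceeds $\delta$.

\medskip\noindent{\bf Bound II.} {\it Let the rate consist of windows of widths $\delta_1,\dots,\delta_K$ and of arbitrary strengths, plus a remainder. Suppose that the time integral of the remainder is at most $\tau_{\rm out}$ along every walk that starts in the band $E_1<E<E_2=E_1e^\Delta$. Then, for any source spectrum and redshift,}
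\begin{align}
\int_{E_1}^{E_2}E\,(\Phi_0-\Phi)\,dE\le\int_0^\Delta dv\,(E^2\Phi_0)_{E=E_1e^v}
\left[P\Big(\sum_kS(\delta_k)>v\Big)+\tau_{\rm out}\right],
\label{deficit}
\end{align}
{\it where the $S(\delta_k)$ are independent. For $K=1$ and $\tau_{\rm out}=0$ the bound cannot be improved.}
\medskip

Energy that enters the band from above only reduces the left-hand side. It is therefore enough to bound the probability that a walk starting at $E_1e^v$ loses more than $v$ in total.

The probability of scattering on the remainder is at most $\tau_{\rm out}$. For the other scatterings, we give each window its own independent sequence of steps. Suppose that the walk scatters $n$ times in window $k$. The physical energy never increases, and the first and last of these scatterings both occur inside the window. Hence the first $n-1$ steps sum to at most $\delta_k$, and all $n$ steps sum to at most $S(\delta_k)$. Adding the losses from all windows proves Eq.~(\ref{deficit}).

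To reach equality, take one window with upper edge $E_2$ and a source with $1+z_s>e^\Delta$, and let the rate in the window tend to infinity. Walks that start above the band never reach the window. Walks that start in the band enter the window at its upper edge and scatter at once until they leave it, losing exactly $S(\delta)$. This completes the proof.

The distribution of $S(\delta)$ follows from renewal theory~\cite{Feller}. Clearly $P(S>v)=1$ for $v\le\delta$. Define $dN(a)=\sum_{n\ge0}P(V_1+\dots+V_n\in da)$. Summing over the position $a\le\delta$ before the last step, and using Eq.~(\ref{step}), we find for $x\ge0$
\begin{align}
P(S>\delta+x)=\tfrac32B_2e^{-2x}-2B_3e^{-3x}+\tfrac32B_4e^{-4x},
\label{tail}
\end{align}
where $B_n=\int_{[0,\delta]}e^{-n(\delta-a)}dN(a)$. The Laplace transform of $B_n$ in $\delta$ is $1/[(\lambda+n)(1-\hat\kappa)]$, where $\hat\kappa$ is the transform of $\kappa$ and
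\begin{align}
1-\hat\kappa(\lambda)=\frac{\lambda\,[(\lambda+3)^2+2]}{(\lambda+2)(\lambda+3)(\lambda+4)} .
\end{align}
Partial fractions give, with $\vartheta=\sqrt2\,\delta$,
\begin{align}
11B_2&=12+e^{-3\delta}\big(4\sqrt2\sin\vartheta-\cos\vartheta\big),\nonumber\\
11B_3&=8+e^{-3\delta}\big(\tfrac{9}{\sqrt2}\sin\vartheta+3\cos\vartheta\big),\\
11B_4&=6+e^{-3\delta}\big(2\sqrt2\sin\vartheta+5\cos\vartheta\big).\nonumber
\end{align}
The mean of $S$ is $\delta+\frac34B_2-\frac23B_3+\frac38B_4$, that is,
\begin{align}
w(\delta)=\delta+\frac{71}{132}+\frac{e^{-3\delta}}{88}\big(6\sqrt2\sin\vartheta-7\cos\vartheta\big).
\label{width}
\end{align}

For $\tau_{\rm out}=0$, the energy flux missing from any band is thus at most $\sum_kw(\delta_k)$ times the largest value of $E^2\Phi_0$ in that band. We have $w(0)=11/24$, and $w(\delta)-\delta$ reaches its maximum of 0.543 at $\tan\vartheta=3/\sqrt2$. Without regeneration, a cold line could empty $\ln(1+z_s)$ e-folds of the spectrum. With regeneration it can remove at most $11/24$ of an e-fold, at any redshift. For a scalar mediator the same proof applies with $\kappa=2e^{-2v}$, and gives $w=\delta+\frac12$.

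We now specialise to the band from 400~TeV to 1~PeV and to $\Phi_0\propto E^{-2.5}$. Define
\begin{align}
D(\delta,v_0)=\frac{\int_{v_0}^\Delta e^{-v/2}P(S(\delta)>v)\,dv}{\int_0^\Delta e^{-v/2}\,dv},
\end{align}
which is elementary by Eq.~(\ref{tail}). The largest fraction of the energy flux that one window can remove is
\begin{align}
D(\delta,0)=0.43,\ 0.70,\ 0.87\qquad\text{for}\qquad\delta=0,\ 0.25,\ 0.5 .
\end{align}
A single cold resonance therefore cannot even halve the flux in the gap. Removing 90\% with one window requires $\delta>0.5$.

Finally, we apply Bound II to one $Z'$ obeying Eq.~(\ref{inputs}), with the full Fermi--Dirac C$\nu$B at temperature $T_\nu=1.68\cdot10^{-4}(1+z)$~eV and sources at $z_s\le2$. Cosmology limits the lightest neutrino mass to 0.023~eV in the normal ordering and 0.024~eV in the inverted one~\cite{DESI}. With the measured splittings~\cite{NuFit}, each mass state is then either {\it light}, below 0.025~eV, or {\it heavy}, between 0.049 and 0.056~eV. If there are two heavy states, their masses differ by less than 1.6\%. We divide the relics into three classes.
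\begin{enumerate}
\item Fast relics, with $p>11T_\nu$: Their fraction is
\begin{align*}
f<\frac{\int_{11}^\infty x^2e^{-x}dx}{\tfrac32\zeta(3)}=\frac{145\,e^{-11}}{1.803}<1.35\cdot10^{-3}.
\end{align*}
A step of the walk only lowers $s$. By Eq.~(\ref{key}), the whole walk therefore passes through the resonance of each mode at most once. Its mass state can change, but $|Q_{ij}|^2\le q_j$ and $\sum_jq_j=2$. These relics form a remainder with $\tau_{\rm out}\le2f\tau_*\,\xi(z_s)$.

\item Slow light relics: Here $p\le5.55\cdot10^{-3}$~eV and $\varepsilon+p<0.0312$~eV. The resonant energy is at least $M_1^2/[2(\varepsilon+p)]>3.6$~PeV. A walk that starts in the band has physical energy below 3~PeV, so it never scatters on these relics.

\item Slow heavy relics: For mass $m_j$, the quantity $\varepsilon-pc$ lies between $m_je^{-\eta}$ and $m_je^{\eta}$, where $\sinh\eta=p/m_j<0.114$. These relics form one window with $\delta<2(0.114)+0.016<0.25$. Since $\varepsilon+p<0.062$~eV, the window lies above 1.81~PeV.
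\end{enumerate}
A walk that starts at $v<v_0=\ln[1.81/(0.4(1+z_s))]$ never reaches the window, so only the $\tau_{\rm out}$ term of Eq.~(\ref{deficit}) applies to it. The surviving fraction of the energy flux is thus at least $1-D(0.25,v_0)-\tau_{\rm out}$. With $(B_2,B_3,B_4)=(1.1347,\,0.9428,\,0.7889)$ at $\delta=0.25$, we obtain the following values, rounded in the conservative direction.
\begin{center}
\begin{tabular}{cccccc}
\hline
sources & $\xi\le$ & $v_0\ge$ & $D(0.25,v_0)\le$ & $\tau_{\rm out}\le$ & surviving fraction\\
\hline
$z_s\le1$ & 4.47 & 0.81 & 0.029 & 0.019 & $\ge0.95$\\
$z_s\le2$ & 8.91 & 0.41 & 0.225 & 0.038 & $\ge0.73$\\
\hline
\end{tabular}
\end{center}
They hold for both mass orderings and any mixing angles. By linearity, they also hold for any distribution of sources within the stated range.

For sources that follow the star formation rate of Ref.~\cite{Madau}, the unabsorbed flux per unit redshift is proportional to
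\begin{align}
\frac{(1+z)^{0.2}}{h(z)\left\{1+[(1+z)/2.9]^{5.6}\right\}} .
\end{align}
Its integrals over $z<1$, $1<z<2$ and $z>2$ are approximately 0.795, 0.362 and 0.13, which are fractions 0.62, 0.28 and 0.10 of the total. Even if all the flux from $z>2$ is lost, at least $0.62\cdot0.95+0.28\cdot0.73\simeq0.79$ of the energy flux in the band survives.

\section{Summary}

We have turned the estimate that links the IceCube gap to the muon anomalous magnetic moment into an optimal bound on the optical depth, Eqs.~(\ref{taustar}) and (\ref{band}). Neither thermal broadening nor a tower of gauge bosons can evade it. We have also found the exact maximum of the energy flux that a resonance of given width can remove once regeneration is included, Eqs.~(\ref{deficit}) and (\ref{width}).

With the limits in Eq.~(\ref{inputs}), a source at $z=0.2$ keeps a geometric mean of at least 77\% of its flux across the gap, for any neutrino masses and any tower. For one boson, cosmologically allowed neutrino masses and $E^{-2.5}$ sources that follow star formation, at least 79\% of the energy flux in the gap survives. Both bounds remain valid for populations dominated by sources at $z>2$. There several resonances can act in succession, and we do not claim to exclude a deep gap in that case.

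\end{document}
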